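\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dlog}{dlog}

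\title[Reflexive relative differentials]{Reflexive relative differentials beyond toroidal degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felten and Zach asked which log singularities, besides the toroidal ones, guarantee that the reflexive log de Rham complex of a projective degeneration has locally free Hodge sheaves and a degenerate Hodge--de Rham spectral sequence. We answer this for degenerations of surfaces with semi-log canonical central fiber. Exactly two kinds of singularities must be excluded: simple elliptic points, and degenerate cusps that are cones over a degenerating elliptic curve.

In every dimension $d\geq 2$, we answer the question for Cohen--Macaulay cones over simple normal crossing pairs, and we find infinitely many non-toroidal log singularities with the required property.
\end{abstract}

\maketitle

\section{Introduction}

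For a smooth projective morphism $\phi\colon X\to S$ onto a smooth complex curve, the sheaves $R^q\phi_*\Omega^p_{X/S}$ are locally free, their formation commutes with base change, and the spectral sequence
\[
E_1^{p,q}=R^q\phi_*\Omega^p_{X/S}\Longrightarrow R^{p+q}\phi_*\Omega^\bullet_{X/S}
\]
degenerates at $E_1$. These three properties survive a semistable degeneration if we allow logarithmic poles along the singular fiber. We study when they survive worse degenerations.

By a \emph{degeneration} of dimension $d$ we mean a flat projective morphism $\phi\colon X\to S$, with fibers of pure dimension $d$, onto an open set $0\in S\subseteq\A^1$. We require that $\phi$ be smooth over $S\setminus\{0\}$ and that the fiber $X_0$ be Cohen--Macaulay with at worst nodes in codimension one. Outside a closed set $Z\subset X_0$ of codimension at least two, $\phi$ is then smooth or \'etale locally of the form $xy=t^\ell$, so it is log smooth there. With $j\colon U=X\setminus Z\hookrightarrow X$, the \emph{reflexive log de Rham complex} has terms
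\[
\cW^p=j_*\Omega^p_{U/S}(\log)=(\Omega^p_{X/S})^{\vee\vee}.
\]
Following Felten and Zach \cite{FZ}, we say that $\cW^\bullet$ is \emph{cffc} (cohomologically flat as a filtered complex) if it has the three properties above. For Calabi--Yau families, this implies that a logarithmic deformation functor of the central fiber is unobstructed \cite{FZ}.

\begin{defi}
A \emph{log singularity}, or simply a \emph{germ}, is the germ at a point $o\in X_0$ of a morphism as above, not necessarily projective. Two germs are identified if their complete local $\C[[t]]$-algebras are isomorphic. By \cite{Artin}, this is the same as being \'etale locally isomorphic over $S$. A germ is \emph{toroidal} if it is a germ of an affine toric variety mapped to $\A^1$ by a monomial.

A \emph{class} is a set of germs of a fixed dimension that contains the toroidal ones. It is \emph{admissible} if $\cW^\bullet$ is cffc for every degeneration whose germs all belong to the class.
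\end{defi}

The toroidal class is admissible by work of Felten, Filip and Ruddat \cite{FFR}; see \cite[Thm.~1.13]{FZ}. Non-toroidal germs arise in intrinsic mirror symmetry and in the smoothing of toric Fano schemes, and Felten and Zach ask which classes containing such a germ are admissible \cite[Question 1.15]{FZ}. By computer calculation they found many non-toroidal degenerations of surfaces that are cffc, but none of threefolds, and they show that cffc can fail. To our knowledge, no class with a non-toroidal member was known to be admissible.

We begin with surfaces. Let $\nu\colon\bar X\to X_0$ be the normalization and $D\subset\bar X$ the conductor. A germ is of \emph{lc type} if $(\bar X,D)$ is log canonical. This includes all toroidal germs and all germs with $X_0$ semi-log canonical. Such a germ is a \emph{degenerate cusp} if the branches $V_1,\dots,V_n$ of $X_0$ form a cycle, with $V_{i-1}$ and $V_i$ meeting along a branch $C_i$ of the double curve. Generically along $C_i$ the family has the form $xy=t^{\ell_i}$, and we call $\ell_i$ the \emph{thickness}. A closed log $1$-form $\eta$ on a punctured neighborhood of $o$ in $X_0$ has constant residues, and we put
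\[
\rho(\eta)=\sum_{i=1}^n\ell_i\Res_{C_i}(\eta|_{V_i}).
\]

\begin{defi}
A germ of lc type is \emph{elliptic} if $(X_0,o)$ is a simple elliptic singularity, or if it is a degenerate cusp carrying a closed log $1$-form with $\rho(\eta)\neq0$.
\end{defi}

\begin{mainthm}\label{thmA}
A class of two-dimensional germs of lc type is admissible if and only if it contains no elliptic germ.
\end{mainthm}

Elliptic germs are rare and easy to recognize. By Proposition~\ref{prop-sign}, the residues of $\eta$ can be taken positive, so that $X_0$ is a cone over a cycle of rational curves. If $G$ vanishes to finite orders $a,b,c\geq1$ on the three axes of $X_0$, then $xyz=tG$ is elliptic exactly when $\frac1a+\frac1b+\frac1c=1$. The Gross--Hacking--Keel mirror of a Looijenga pair whose boundary supports an ample divisor is never elliptic. See Example~\ref{eg-vertex}.

\begin{rmk}
A normal crossing central fiber does not suffice for cffc. Consider the degeneration of cubic surfaces
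\[
xyz=t(x^3+y^3+z^3)+t^2w^3 .
\]
The forms $\dlog(y/x)$, $\dlog(z/y)$, $\dlog(x/z)$ on the three planes glue to a log $1$-form on $U_0$. Since the general fiber has no $1$-forms, Proposition~\ref{prop-criterion} shows that $\cW^\bullet$ is not cffc.
\end{rmk}

In higher dimensions we compare $\cW^p$ with logarithmic forms on a resolution. Let $\pi\colon Y\to X$ be a projective resolution that is an isomorphism over $X\setminus X_0$, such that $E=(\pi^*X_0)_{\rm red}$ has simple normal crossings. We call a germ \emph{$\cW$-rational} if, near $o$ and for all $p$,
\[
\cK^p:=R\pi_*\Omega^p_{Y/S}(\log E)\simeq\cW^p .
\]

\begin{mainthm}\label{thmB}
The $\cW$-rational germs form an admissible class. In every dimension $d\geq2$ it contains infinitely many non-toroidal germs, each of which occurs in a degeneration whose other germs are toroidal.
\end{mainthm}

In particular, there are cffc degenerations of threefolds with non-toroidal log singularities. Our examples are cones, for which we can decide admissibility exactly. Let $V$ be a connected smooth projective variety of dimension $d\geq2$ and $H\subset V$ a reduced ample simple normal crossing divisor. Assume that $R=\bigoplus_{m\geq0}H^0(V,\cO(mH))$ is Cohen--Macaulay. The equation of $H$ defines a map $t\colon\Spec R\to\A^1$, whose germ at the vertex we call the \emph{cone over $(V,H)$}.

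\begin{mainthm}\label{thmC}
A class consisting of $\cW$-rational germs and cones is admissible if and only if every cone in it satisfies the following conditions for all $q\geq1$ and $m\geq0$:
\begin{enumerate}
\item[(a)] $H^q(V,\Omega^p_V(\log H)(mH))=0$ for $p+q<d$;
\item[(b)] $H^q(V,\Omega^p_V)\to H^q(V,\Omega^p_V(\log H)(mH))$ is surjective for $p+q=d$.
\end{enumerate}
\end{mainthm}

These theorems answer the question of Felten and Zach in the cases stated. We do not classify all admissible classes; the remaining cases are discussed in Section~\ref{sec-open}.

\medskip
\noindent{\bf Conventions.} We work over $\C$, and $t$ is the coordinate on $S$. As in \cite[Situation 1.1]{FZ}, fibers need not be connected. We write $X_t$ for a general fiber and $\Omega^1_{U_0}(\log)$ for the restriction of $\Omega^1_{U/S}(\log)$ to $U_0=U\cap X_0$. Branches and neighborhoods of points are analytic. The Hodge and weight filtrations are denoted by $F$ and $W$.

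\section{Relative logarithmic forms}

\subsection{Local Freeness}
The three properties defining cffc reduce to the first.

\begin{lem}\label{lem-free}
For a degeneration, the following are equivalent:
\begin{enumerate}
\item $\cW^\bullet$ is cffc;
\item all the sheaves $R^q\phi_*\cW^p$ are torsion-free;
\item $h^q(X_0,\cW^p/t\cW^p)=h^q(X_t,\Omega^p_{X_t})$ for all $p,q$.
\end{enumerate}
Conditions (2) and (3) are equivalent for each fixed $p$. They hold for $p=d$ if and only if they hold for $p=0$.
\end{lem}
\begin{proof}
The sheaf $\cW^p$ is flat over $S$. By cohomology and base change, (2) and (3) are equivalent for each $p$ and imply compatibility with base change. The differentials of the spectral sequence are $\cO_S$-linear and vanish away from $0$, so they vanish if $E_1$ is torsion-free. Finally, $\cW^d=\omega_{X/S}$ and $\phi$ is Cohen--Macaulay. Grothendieck duality therefore identifies $R\phi_*\cW^d[d]$ with the dual of $R\phi_*\cO_X$.
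\end{proof}

\subsection{Comparison with a Resolution}
The complexes $\cK^p$ always have the property that we want for $\cW^p$.

\begin{thm}[{Steenbrink \cite[Thm.~2.11]{Steenbrink}}]\label{thm-steenbrink}
For any degeneration and all $p,q$, the sheaf $R^q\phi_*\cK^p=R^q(\phi\pi)_*\Omega^p_{Y/S}(\log E)$ is locally free.
\end{thm}

\begin{lem}\label{lem-indep}
If $\mu\colon Y'\to Y$ is a morphism between two resolutions as in the introduction, then $R\mu_*\Omega^p_{Y'/S}(\log E')\simeq\Omega^p_{Y/S}(\log E)$. Hence $\cK^p$ is independent of the resolution, and $\cW$-rationality depends only on the germ.
\end{lem}
\begin{proof}
The absolute statement $R\mu_*\Omega^p_{Y'}(\log E')\simeq\Omega^p_Y(\log E)$ is \cite[Thm.~31.1]{MP}. The relative one follows by induction on $p$ from the exact sequences
\[
0\to\Omega^{p-1}_{Y/S}(\log E)\xrightarrow{\ dt/t\ }\Omega^p_Y(\log E)\to\Omega^p_{Y/S}(\log E)\to0 .
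\]
Any two resolutions are dominated by a third, and $R\pi_*$ commutes with \'etale base change.
\end{proof}

The sheaf $\cH^0\cK^p$ is torsion-free and its reflexive hull is $\cW^p$.

\begin{prop}\label{prop-torsion}
Suppose that $\cH^0\cK^p=\cW^p$ and that $\cH^q\cK^p$ has finite support for $q>0$. Then all the sheaves $R^q\phi_*\cW^p$ are torsion-free if and only if
\begin{equation}\label{eq-edge}
\mathbb H^q(X,\cK^p)\longrightarrow H^0(X,\cH^q\cK^p)
\end{equation}
is surjective for every $q>0$.
\end{prop}
\begin{proof}
Consider the triangle $\cW^p\to\cK^p\to\tau_{>0}\cK^p$. The hypercohomology of the last term is $H^0(X,\cH^q\cK^p)$ in degree $q>0$, which is $t$-power torsion. That of the middle term is torsion-free by Theorem~\ref{thm-steenbrink}. Thus $H^0(X,\cW^p)$ and $H^1(X,\cW^p)$ are torsion-free, and for $q>0$ the torsion of $H^{q+1}(X,\cW^p)$ is the cokernel of \eqref{eq-edge}.
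\end{proof}

\subsection{Toroidal Germs}

\begin{lem}\label{lem-toric}
Toroidal germs are $\cW$-rational.
\end{lem}
\begin{proof}
Let $X=\Spec\C[\sigma^\vee\cap M]$ and $t=z^\theta$. The face $\sigma\cap\theta^\perp$ is regular, because $X\setminus X_0$ is smooth. Let $n_1,\dots,n_e$ be its primitive generators. Take a toric resolution $Y$ that does not subdivide this face. The toric divisors of $Y$ not contained in $E$ are the divisors $D_1,\dots,D_e$ of the $n_i$.

Choose a basis of $M_\C/\C\theta$ whose first $e$ vectors are dual to the $n_i$ and whose other vectors annihilate them. It trivializes $\Omega^1_{Y/S}(\log(E+\sum D_i))$. Taking residues along the $D_i$ gives
\[
\Omega^1_{Y/S}(\log E)\cong\bigoplus_{i=1}^e\cO_Y(-D_i)\oplus\cO_Y^{\,d-e}.
\]
So $\Omega^p_{Y/S}(\log E)$ is a sum of line bundles $L_I=\cO_Y(-\sum_{i\in I}D_i)$.

The bundle $L_I$ has a right resolution by the sheaves $\bigoplus_{J\subseteq I,\,|J|=k}\cO_{D_J}$, where $D_J=\bigcap_{i\in J}D_i$. Each $D_J$ is a toric resolution of an orbit closure in $X$, so these sheaves have no higher cohomology. In weight $m\in\sigma^\vee\cap M$, the complex of their sections is the augmented cochain complex of the simplex on $\{i\in I:\langle m,n_i\rangle=0\}$. It is exact unless this set is empty. Hence $R\pi_*L_I$ is the ideal of the divisor $\bigcup_{i\in I}\pi(D_i)$, which is reflexive.
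\end{proof}

\section{Logarithmic one-forms on surfaces}

In this section $d=2$. We put
\[
\Lambda=H^0(U_0,\Omega^1_{U_0}(\log)).
\]

\subsection{A Numerical Criterion}
For surfaces, duality reduces cffc to a single number. The following holds for arbitrary germs.

\begin{prop}\label{prop-criterion}
We have $h^{1,0}(X_t)=\dim\Gr^0_FH^1(X_0,\C)\leq\dim\Lambda$. Equality holds if and only if $\cW^\bullet$ is cffc.
\end{prop}
\begin{proof}
The surface $X_0$ is seminormal, so its Du Bois complex satisfies $\cH^0\underline\Omega^0_{X_0}=\cO_{X_0}$ \cite[Prop.~5.2]{MSaito}. Therefore the second map in
\[
H^1(X_0,\C)\to H^1(X_0,\cO_{X_0})\to\mathbb H^1(X_0,\underline\Omega^0_{X_0})=\Gr^0_FH^1(X_0,\C)
\]
is injective. The composition is surjective, so the first map is surjective and the second is bijective.

We now argue as in \cite{DJ}. For $i=0,1$, the surjection $H^i(X_0,\C)\to H^i(X_0,\cO_{X_0})$ factors through $H^i(X,\cO_X/t^k)$ for every $k$. By the theorem on formal functions, $R^i\phi_*\cO_X\to H^i(X_0,\cO_{X_0})$ is surjective, so $R^{i+1}\phi_*\cO_X$ is torsion-free. This gives the first equality, and settles the cases $p=0,2$ of Lemma~\ref{lem-free}.

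Let $\mathcal A=\cW^1/t\cW^1$. It has no sections supported at points, so $H^0(X_0,\mathcal A)\subseteq\Lambda$. On $U_0$ it is the rank two bundle $\Omega^1_{U_0}(\log)$, with determinant $\omega_{U_0}$. Since $\omega_{X_0}=j_*\omega_{U_0}$, Serre duality gives
\[
H^2(X_0,\mathcal A)^\vee=\operatorname{Hom}(\mathcal A,\omega_{X_0})\cong\Lambda .
\]
By semicontinuity, $\dim\Lambda\geq h^{1,2}(X_t)=h^{1,0}(X_t)$, with equality in the cffc case. Conversely, equality forces $h^0(\mathcal A)$ and $h^2(\mathcal A)$ to take their generic values. Then so does $h^1(\mathcal A)$, by constancy of the Euler characteristic.
\end{proof}

\subsection{Local Structure}
Let $\tau$ be the involution of the normalization of $D$ that exchanges the two sheets. At a node of $U_0$, the bundle $\Omega^1_{U_0}(\log)$ has basis $\dlog x=-\dlog y$ and $dw$, where $w$ is a coordinate on the double curve. So a log $1$-form on $U_0$ gives a form on $\nu^{-1}(U_0)$ with log poles along $D$, whose residue is anti-invariant under $\tau$. If the residue vanishes, the pullback of the form to $D$ is $\tau$-invariant.

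Assume now that all germs are of lc type. A branch of the double curve at $o\in X_0$ is \emph{folded} if its preimage in $D$ has only one branch. Let $\Gamma_o$ be the graph whose vertices are the points of $\nu^{-1}(o)$ and whose edges are the branches that are not folded. It is connected, because $X_0$ is Cohen--Macaulay.

We use the classification of log canonical surface pairs \cite[Thms.~4.7 and 4.15]{KM}. The curve $D$ has at most two branches at any point, and where it has two, $(\bar X,D)$ is a toric pair. Hence $\Gamma_o$ is a path, except at degenerate cusps, where it is a cycle. Moreover, all exceptional curves of a resolution of $\bar X$ are rational, except over simple elliptic points. Those lie off $D$, so they are normal points of $X_0$.

\subsection{Counting Forms}
We prove the ``if'' direction of Theorem~\ref{thmA}.

\begin{prop}\label{prop-count}
If all germs of a degeneration are of lc type and none is elliptic, then $\cW^\bullet$ is cffc.
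\end{prop}
\begin{proof}
Let $\tilde X\to\bar X$ be a log resolution of $(\bar X,D)$. By the extension theorem for log canonical pairs \cite[Thm.~1.5]{GKKP}, every $\eta\in\Lambda$ extends to $\tilde X$ with at most log poles along $D$ and the exceptional curves. In particular $\eta$ is closed \cite[3.2.14]{Deligne2} and has constant residues. By \cite[8.2.5]{Deligne3}, the kernel of $H^1(X_0)\to H^1(\tilde X)$ is $W_0H^1(X_0)$.

Let $\Lambda'\subseteq\Lambda$ consist of the forms with no residue along $D$. We will show that
\begin{equation}\label{eq-two}
\dim\Lambda'\leq h^{1,0}(\Gr^W_1H^1(X_0)),\qquad\dim\Lambda/\Lambda'\leq\dim W_0H^1(X_0).
\end{equation}
By Hodge symmetry the right-hand sides add up to $\dim\Gr^0_FH^1(X_0)$. Proposition~\ref{prop-criterion} then finishes the proof.

Let $\eta\in\Lambda'$, and let $e_i$ be its residues along the exceptional curves $E_i$. The class $\sum e_i[E_i]$ vanishes in $H^2(\tilde X,\C)$. Negative definiteness gives $e_i=0$, so $\eta$ is holomorphic on $\tilde X$. There are no simple elliptic points, so the $E_i$ are rational and $\eta$ pulls back to zero on them. A neighborhood of a fiber of $\tilde X\to\bar X$ retracts onto that fiber. Hence $\eta$ has a primitive there which vanishes on the fiber.

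For $o\in X_0$, we obtain a function $h$ near $\nu^{-1}(o)$ with $dh=\eta$ and $h|_{\nu^{-1}(o)}=0$. On the normalization of $D$, the function $h-\tau^*h$ is locally constant and vanishes over $o$, so it is zero. Thus $h$ descends to a continuous function near $o$. These local primitives differ by constants, and so define a class in $H^1(X_0,\C)$ whose pullback to $\tilde X$ is $[\eta]$. This embeds $\Lambda'$ into the $(1,0)$-part of the image of $H^1(X_0)\to H^1(\tilde X)$, which proves the first inequality.

For the second, consider the exact sequence of sheaves
\[
0\to\C_{X_0}\to\nu_*\C_{\bar X}\to\mathcal Q\to0 .
\]
Through $a\mapsto a-\tau^*a$, sections of $\mathcal Q$ on $U_0$ are the locally constant $\tau$-anti-invariant functions on $D\cap\nu^{-1}(U_0)$. For $\eta\in\Lambda$, one such function is $s(\eta)=\ell\cdot\Res\eta$, where $\ell$ is the thickness. Near $o\in Z$ it vanishes on the folded branches and defines a $1$-cochain on $\Gamma_o$. This cochain is a coboundary, because either $\Gamma_o$ is a path, or it is a cycle and $\rho(\eta)=0$. So $s(\eta)$ extends uniquely to a section of $\mathcal Q$ on $X_0$. Its image $\partial s(\eta)\in H^1(X_0,\C)$ vanishes on $\tilde X$, and hence lies in $W_0$.

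It remains to show that $\partial s(\eta)=0$ implies $\eta\in\Lambda'$. In that case $\ell\cdot\Res\eta=a-\tau^*a$ for a locally constant function $a$ on $\bar X$. Let $C\subset\bar X$ be the preimage of a general hyperplane section of $X_0$. The residue theorem on each component of $C$ gives
\[
0=\sum_{y\in C\cap D}\overline{a(y)}\Res_y\eta
=\frac12\sum_{y\in C\cap D}\overline{(a(y)-a(\tau y))}\Res_y\eta
=\frac12\sum_{y\in C\cap D}\ell(y)\,|\!\Res_y\eta|^2 .
\]
Since $C$ meets every component of $D$, all residues vanish.
\end{proof}

\section{Elliptic germs}

We now place an arbitrary elliptic germ in a degeneration that is not cffc. The affine structure and the polygonal compactification used below are modeled on \cite{GHK}. The smoothing is then globalized by a local-to-global argument, as is classical for cones \cite{Pinkham}.

\subsection{Monomial Coordinates}
Let $o$ be a degenerate cusp, with indices read modulo $n$. Identify $V_i$ with the germ of $\Spec\C[\sigma_i\cap M_i]$. Here $M_i$ is a lattice of rank two and $\sigma_i$ has primitive generators $v_i,v_{i+1}$, with $z^{v_i}$ a coordinate on $C_i$. Orient $M_i$ so that $\det(v_i,v_{i+1})>0$. Then $z^m$ vanishes to order $\det(v_i,m)$ along $C_i$.

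The local equation $xy=t^{\ell_i}$ gives a trivialization $x\otimes y$ of the product of the two conormal bundles of $C_i\setminus\{o\}$. It depends only on $X$ modulo $t^{\ell_i+1}$. Together with $\ell_i$, it determines the log structure of $U_0$ over the log point; see \cite[\S1]{KN} and \cite[Thm.~3.22]{GS}. Write it as $f_i\,z^u\otimes z^{u'}$, where $u\in M_i$ and $u'\in M_{i-1}$ vanish to order one along $C_i$. The function $f_i$ is meromorphic at $o$. After adding a multiple of $v_i$ to $u'$, it is a unit.

We may rescale the monomials on $V_i$ by any homomorphism $M_i\to1+\mathfrak m_{V_i}$. We can prescribe this homomorphism arbitrarily on $C_i$ and take it to be trivial on $C_{i+1}$. As $v_i,u$ is a basis of $M_i$, we can arrange that $f_i$ is constant and that the two coordinates $z^{v_i}$ on $C_i$ are proportional.

Identify $M_{i-1}$ with $M_i$ by $v_i\mapsto v_i$ and $u'\mapsto-u$. Up to constant rescalings of the monomials, the log space $U_0$ is now given along $C_i$ by the central fiber of the toric family
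\begin{equation}\label{eq-chart}
\Spec\C\bigl[\{(m,k)\in M_i\oplus\Z: k\geq\ell_i\max(0,\det(v_i,m))\}\bigr],\qquad t=z^{(0,1)} .
\end{equation}
The cones $\sigma_i$ glue to a cone $B$ over a circle, and the $M_i$ glue to a local system $M$ of oriented lattices on $B\setminus\{0\}$. The map $m\mapsto\dlog z^m$ identifies $\Omega^1_{U_0}(\log)$ with $\cO\otimes M$.

A global section $v$ of $M_\C$ gives a closed log form $\dlog z^v$ with residues $r_i=\det(v_i,v)$. Conversely, a closed log form $\eta$ extends on each $V_i$ to a section of $\cO_{V_i}\otimes M_i$. Its values at $o$ form a global section $v$ of $M_\C$ with the same residues as $\eta$. Since $\rho$ is a rational linear form in $v$, we conclude:
\begin{equation}\label{eq-elliptic}
o\text{ is elliptic}\iff\sum_i\ell_ir_i\neq0\text{ for some primitive global section }v\text{ of }M .
\end{equation}

\subsection{A Partial Compactification}
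Fix a primitive global section $v$ of $M$, and define $r\colon B\to\R$ by $r(m)=\det(m,v)$. The zero set of $r$ consists of finitely many rays $\R_{\geq0}w_1,\dots,\R_{\geq0}w_s$, listed cyclically with $w_j$ primitive. The sign of $r$ changes across each ray, so $s$ is even. No cone $\sigma_i$ contains two of these rays.

Let $P_i$ be the toric surface of the polyhedron $\sigma_i\cap\{|r|\leq1\}$. Glue the $P_i$ along the closures $\bar C_i$ of the curves $C_i$, using the same constants as in $X_0$. We obtain an analytic surface $P$ with $(P,o)\cong(X_0,o)$. Let $\Delta\subset P$ be the divisor corresponding to $|r|=1$.

If $r_i\neq0$, then $\bar C_i$ meets $\Delta$ in one point $y_i$. Near $y_i$, the surface $P$ is the central fiber of the toric family obtained by adding the condition $r_i\,r(m)\leq0$ in \eqref{eq-chart}. This family is toroidal, with general fiber $\C^*\times\C$. Its horizontal toric divisor extends $\Delta$ and has the equation
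\begin{equation}\label{eq-thick}
xy=t^{\ell_i|r_i|}.
\end{equation}

We include the horizontal divisor in the log structure. Then $P\setminus\{o\}$ is log smooth over the log point, with log cotangent bundle $\cO\otimes M$. Since $r$ identifies $M/\Z v$ with $\Z$, we obtain:
\begin{enumerate}
\item[(P1)] The log cotangent bundle of $P\setminus\{o\}$ is an extension of $\cO$ by $\cO\cdot\eta$, for a nonzero form $\eta$ without pole along $\Delta$.
\end{enumerate}
Here $\eta=\dlog z^v$, whose residue along $\Delta$ is $\pm r(v)=0$.

The monomials $z^{w_j}$, extended by zero, define a proper map $g\colon P\to T$. Here $T\subset\C^s$ is the union of the coordinate axes, or a point if $s=0$. Consider the exact sequence
\[
0\to\cO_P\to\bigoplus_i\cO_{P_i}\to\bigoplus_i\cO_{\bar C_i}\to\C_o\to0 .
\]
The last three terms have no higher direct images under $g$. The functions on $P_i$ are the functions of $z^{w_j}$ if $w_j\in\sigma_i$, and the constants if $\sigma_i$ contains no $w_j$. The same holds for $\bar C_i$. On constants we get the cochain complex of a cycle, augmented by its $H^1$. A function on $\bar C_i$ that vanishes at $o$ extends to a function on $P_i$ that vanishes on $\bar C_{i+1}$. Therefore:
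\begin{enumerate}
\item[(P2)] $Rg_*\cO_P=\cO_T$, and so $H^1(P,\cO_P)=H^2(P,\cO_P)=0$.
\end{enumerate}

A simple elliptic singularity is the cone over an elliptic curve with an ample line bundle \cite{KSaito}. In that case we let $P$ be the projective cone, $\Delta$ the curve at infinity, $T$ a point, and $\eta$ the pullback of a nonzero $1$-form on the elliptic curve. Property (P1) holds because $P\setminus\{o\}$ is a line bundle over the curve, with zero section $\Delta$. Property (P2) holds because the coordinate ring of $P$ is Cohen--Macaulay with $a$-invariant $-1$. The local models away from $o$ are the trivial families.

\begin{lem}\label{lem-glue}
There are compatible flat deformations $(P^{(k)},\Delta^{(k)})$ of $(P,\Delta)$ over $\C[t]/(t^{k+1})$ that agree with $X$ near $o$, and with the above local models elsewhere.
\end{lem}
\begin{proof}
Let $\Theta$ be the log tangent bundle of $P\setminus\{o\}$, and $\mathcal T$ its direct image on $P$. This sheaf is coherent, being the $\cO_{X_0}$-dual of $\cW^1/t\cW^1$ near $o$. By (P1), it is an extension of an ideal of finite colength by $\cO_P$. Hence $H^2(P,\mathcal T)=0$ by (P2).

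Cover $P$ by small Stein open sets, exactly one of which contains $o$. On that one take the deformation given by $X$, and on the others take the local models. Suppose these have been glued modulo $t^k$. The overlaps are Stein and avoid $o$. So the gluing isomorphisms lift modulo $t^{k+1}$ as isomorphisms of log smooth deformations, and the lifts form torsors under $\Theta$ \cite[\S3]{Kato}. The failure of the cocycle condition is a \v Cech $2$-cocycle with values in $\mathcal T$. It is a coboundary, so the lifts can be corrected.
\end{proof}

\subsection{The Sign of the Residues}
The existence of the smoothing $X$ restricts the possible residues.

\begin{prop}\label{prop-sign}
If the $r_i$ are neither all positive nor all negative, then $\sum_i\ell_ir_i=0$.
\end{prop}
\begin{proof}
In this case $s\geq2$. The rays $\R_{\geq0}w_j$ cut $B$ into $s$ sectors, on which $r$ has alternating signs. Let $e_j$ be the sum of the numbers $\ell_i|r_i|$ over the $v_i$ interior to the $j$th sector. Then
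\[
\sum_i\ell_ir_i=\pm(e_1-e_2+\dots-e_s),
\]
so it suffices to show that the $e_j$ are all equal.

The $j$th sector corresponds to a connected component $\Delta_j$ of $\Delta$. It is a chain of smooth rational curves whose two ends are affine lines, with coordinates $z^{w_j}$ and $z^{w_{j+1}}$. The map $g$ contracts the compact components, and $Rg_*\cO_{\Delta_j}$ is the structure sheaf of the union of two axes of $T$.

By this and (P2), the sheaves $g_*\cO_{P^{(k)}}$ and $g_*\cO_{\Delta_j^{(k)}}$ are flat deformations of $T$ and of that union. Complete at $0\in T$ and pass to the limit over $k$. We get two-dimensional complete local rings $A$ and $A_j$, flat over $\C[[t]]$. The restriction map $A\to A_j$ is surjective, since it is so modulo $t$. When a chain of smooth rational curves in a family of nodal curves is contracted to a node, the thicknesses add. So \eqref{eq-thick} gives
\[
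A_j\cong\C[[x,y,t]]/(xy-t^{e_j}).
\]

Restriction to the point $o$ gives a map $A\to\widehat\cO_{X,o}$. It is injective modulo $t$, because the powers of the $z^{w_j}$ are distinct monomials. Hence it is injective. Since $X$ is normal, $A$ is a domain. A surjection from a two-dimensional domain onto a two-dimensional ring is an isomorphism. Thus all the $A_j$ are isomorphic to $A$, and the $e_j$ are equal.
\end{proof}

\subsection{Algebraization}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{prop-count}, it remains to treat an elliptic germ $(X,o)$. We construct a degeneration that is not cffc, has this germ at one point, and is toroidal elsewhere.

For a degenerate cusp, choose $v$ as in \eqref{eq-elliptic}. By Proposition~\ref{prop-sign}, we may assume that all $r_i>0$. Then each $P_i$ is the toric surface of a triangle. A multiple of $\Delta$ is Cartier on $P$ and ample on each $P_i$. So $P$ is projective, as it is in the simple elliptic case.

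Since $H^2(P,\cO_P)=0$, an ample line bundle lifts to all the $P^{(k)}$ of Lemma~\ref{lem-glue}. By GAGA and Grothendieck's existence theorem, they come from a flat projective scheme $\mathcal P$ over $\C[[t]]$. Its complete local rings along $P$ are $\widehat\cO_{X,o}$ at $o$ and toroidal elsewhere. In particular its generic fiber is smooth.

There is an integer $N$ such that any flat family agreeing with $\mathcal P$ modulo $t^N$ has the same germs along $P$. Indeed, let $A'$ be a complete local ring of such a family, and $\Spec A$ an affine chart of $\mathcal P$ containing the corresponding point. As $A[1/t]$ is smooth over $\C((t))$, Elkik's lemma \cite[Lemme 1]{Elkik} applies for $N$ large, depending only on the finitely many charts. It gives a map $A\to A'$ that agrees modulo $t$ with the given map $A\to A'/t^N$. By flatness this is an isomorphism on complete local rings. We also take $N>\max\ell_i$, so that the log structure along the double curve is unchanged.

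Apply Artin approximation \cite{Artin} to the Hilbert scheme. We get an \'etale map $(S',s')\to(\A^1,0)$ and a flat projective family $X'\to S'$ agreeing with $\mathcal P$ modulo $t^N$. After shrinking $S'$, it is smooth over $S'\setminus\{s'\}$. By Riemann--Roch and Bertini, there is a rational function $t'$ on the smooth compactification of $S'$ that agrees with $t$ modulo $\mathfrak m_{s'}^N$ and whose zeros are simple and lie in $S'$. Over a neighborhood $S$ of $0$, the map $t'$ is finite \'etale, and the composition $X'\to S'\xrightarrow{t'}S$ is a degeneration.

Its central fiber is the disjoint union of $P$ and some smooth surfaces, and its germs are as required. Its general fiber has $h^{1,0}=0$, by (P2) and semicontinuity. But the form $\eta$ of (P1) is a nonzero element of $\Lambda$. By Proposition~\ref{prop-criterion}, this degeneration is not cffc.
\end{proof}

\begin{eg}\label{eg-vertex}
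Let $X_0\subset\A^n$, $n\geq3$, be the cycle of coordinate planes with coordinates $x_i,x_{i+1}$. Suppose that along the $i$th axis the family has the form
\[
x_{i-1}x_{i+1}=t^{\ell_i}x_i^{-\kappa_i}f_i ,
\]
where the restriction of $f_i$ to the axis is a unit at the origin. Then $v_{i-1}+\kappa_iv_i+v_{i+1}=0$. So global sections of $M_\R$ correspond to cyclic solutions of
\[
r_{i-1}+\kappa_ir_i+r_{i+1}=0 .
\]
By Proposition~\ref{prop-sign}, the germ is elliptic exactly when there is a positive solution.

For $xyz=tG$ as in the introduction, the $\kappa_i$ are $1-a$, $1-b$, $1-c$. The equations become $r_1+r_2+r_3=ar_1=br_2=cr_3$. They have a positive solution if and only if $\frac1a+\frac1b+\frac1c=1$.

Now take the mirror family \cite{GHK} of a Looijenga pair with boundary $\sum D_i$, restricted to one parameter by an ample class, and suppose its general fiber is smooth. Here $\kappa_i=D_i^2$, and the equations say that $\sum r_iD_i$ is orthogonal to every $D_j$. If the boundary supports an ample divisor, there is no positive solution. So these germs, which motivate \cite[\S1.8]{FZ}, lie in an admissible class.
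\end{eg}

\section{Cones}

\subsection{Local Computation}
Let $X=\Spec R$ be the cone over $(V,H)$, with vertex $o$. Let $b\colon Y\to V$ be the total space of $\cO(-H)$, and $\pi\colon Y\to X$ the contraction of the zero section. Then $\pi^*X_0=V+b^{-1}H$ is reduced with simple normal crossings, and
\[
\Omega^p_{Y/S}(\log E)=b^*\Omega^p_V(\log H).
\]
Hence $\cH^q\cK^p$ is the graded $\C[t]$-module
\[
N^{p,q}=\bigoplus_{m\geq0}H^q(V,\Omega^p_V(\log H)(mH)),
\]
which has finite length for $q>0$. The module $\cW^p$ is the analogous sum for $q=0$, taken over all $m\in\Z$.

The logarithmic Akizuki--Nakano theorem \cite[Cor.~6.4]{EV} gives $H^q(V,\Omega^p_V(\log H)(-mH))=0$ for $m\geq1$ and $p+q<d$. Together with Serre duality, it shows that
\begin{equation}\label{eq-AN}
\cH^0\cK^p=\cW^p\ \text{ for }p<d,\qquad N^{p,q}=0\ \text{ for }p+q>d .
\end{equation}

\begin{lem}\label{lem-HR}
For $p+q=d$, the groups $H^q(V,\Omega^p_V)$ and $H^q(V,\Omega^p_V(\log H)(-H))$ have the same image in $H^q(V,\Omega^p_V(\log H))$.
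\end{lem}
\begin{proof}
The maps in question are obtained by applying $\Gr^p_F$ to
\[
H^d_c(V\setminus H)\to H^d(V)\to H^d(V\setminus H).
\]
Let $I$ be the image of the first map. By Poincar\'e duality, $I^\perp$ is the kernel of the second. Classes in $I$ vanish on every component of the ample divisor $H$, so they are primitive. The Hodge--Riemann relations then give $H^d(V)=I\oplus I^\perp$. So $H^d_c(V\setminus H)$ and $H^d(V)$ have the same image in $H^d(V\setminus H)$, and we conclude by strictness.
\end{proof}

\subsection{Sweeping out the Cone}
We use Pinkham's construction \cite{Pinkham}. Write $h\in R_1$ for the equation of $H$, and let
\[
\mathcal X=\{h=tz\}\subset\Proj R[z]\times\A^1,\qquad\deg z=1 .
\]
This is a degeneration of $V$ to the projective cone over $H$. Its chart $z\neq0$ is $X$. Away from $o$, it has local equations $x_1\cdots x_k=tz$, so it is toroidal there.

Over $t\neq0$ we have $\mathcal X\cong V\times\C^*$, and on $Y$ this identification is given by $(b,t)$. Applying Lemma~\ref{lem-indep} to a common resolution of $\mathcal X$ and $V\times\A^1$ gives
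\begin{equation}\label{eq-sweep}
\mathbb H^q(\mathcal X,\cK^p)=H^q(V,\Omega^p_V)\otimes\C[t].
\end{equation}
Under this equality, the map \eqref{eq-edge} to $N^{p,q}$ is the sum over $m$ of the natural maps $H^q(V,\Omega^p_V)\to H^q(V,\Omega^p_V(\log H)(mH))$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The $\cW$-rational germs form a class by Lemma~\ref{lem-toric}. It is admissible by Theorem~\ref{thm-steenbrink} and Lemma~\ref{lem-free}.

For the examples, let $V=\PP^d$ and let $H$ be a union of $n\geq d+2$ hyperplanes in general position. By \cite{DK}, there is an exact sequence
\[
0\to\cO(-1)^{n-d-1}\to\cO^{n-1}\to\Omega^1_{\PP^d}(\log H)\to0 .
\]
So $\Omega^p_{\PP^d}(\log H)$ has a left resolution whose $i$th term is a sum of copies of $\cO(-i)$, for $0\leq i\leq p$. It follows that $N^{p,q}=0$ for $q>0$. We also have $\cH^0\cK^p=\cW^p$: for $p<d$ by \eqref{eq-AN}, and for $p=d$ because $H^0(\PP^d,\omega_{\PP^d})=0$. Thus the cone is $\cW$-rational, and it occurs in the degeneration $\mathcal X$.

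Its total space is the quotient singularity $\C^{d+1}/\mu_n$. A toric model of the germ would therefore be simplicial, with $d+1$ toric divisors. Since $X_0$ has $n>d+1$ branches, the germ is not toroidal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Assume (a) and (b), and let $X\to S$ be a degeneration with germs in the class. By Lemma~\ref{lem-free} we may take $p<d$. The points where $X$ is not $\cW$-rational are finitely many vertices $o$ of cones over pairs $(V_o,H_o)$. By Proposition~\ref{prop-torsion}, \eqref{eq-AN} and (a), we must show that
\[
\mathbb H^q(X,\cK^p)\to\bigoplus_oN_o^{p,q}
\]
is surjective for $q=d-p$. By (b), each $N_o^{p,q}$ is generated over $\C[t]$ in degree zero. By Nakayama's lemma, it suffices to prove surjectivity onto the degree zero parts $H^q(V_o,\Omega^p(\log H_o))$.

Choose a resolution $Y$ that is the standard one near each $o$, so that $V_o$ is a component of the fiber $Y_0$. Put $\mathcal F=\Omega^p_{Y/S}(\log E)|_{Y_0}$. Our map is the composition
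\[
\mathbb H^q(X,\cK^p)\to H^q(Y_0,\mathcal F)\to\bigoplus_oH^q(V_o,\Omega^p(\log H_o)).
\]
The first arrow is surjective by Theorem~\ref{thm-steenbrink}. The component $V_o$ meets the rest of $Y_0$ along $H_o$, so $\mathcal F$ contains the subsheaf $\bigoplus_o\Omega^p_{V_o}(\log H_o)(-H_o)$. The cohomology of this subsheaf already surjects onto the target, by Lemma~\ref{lem-HR} and (b) with $m=0$. So the class is admissible.

Conversely, suppose that the class is admissible and contains the cone over $(V,H)$. Then $\mathcal X$ is cffc. Proposition~\ref{prop-torsion} and \eqref{eq-sweep} give (b).

For (a), take a very ample line bundle $L$ on $\mathcal X$. Let $\mathcal X'\to\mathcal X$ be the cyclic cover of degree $n$ branched along a general divisor in $|L^n|$. This divisor avoids $o$ and is transverse to the strata of the toroidal structure on $\mathcal X_0\setminus\{o\}$. Locally its equation can therefore be used as a free coordinate in the models $x_1\cdots x_k=tz$. After shrinking the base, $\mathcal X'$ is a degeneration with $n$ copies of the cone and otherwise toroidal germs. So it is cffc.

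Let $p+q<d$ with $q\geq1$. Akizuki--Nakano vanishing on the cyclic cover gives $h^{p,q}(\mathcal X'_t)=h^{p,q}(V)$. Thus $\mathbb H^q(\mathcal X',\cK^p)$ is locally free of rank $h^{p,q}(V)$. By Proposition~\ref{prop-torsion}, it surjects onto $(N^{p,q})^{\oplus n}$. Taking $n>h^{p,q}(V)$ shows that $N^{p,q}=0$.
\end{proof}

\begin{rmk}
Condition (b) for $m=0$ says that $H^d(V\setminus H)/W_d$ is of Hodge type $(d,d)$. For surfaces this excludes only weight $3$. For threefolds it excludes weights $4$ and $5$, and so becomes much more restrictive. For example, the cone over a quadric threefold with a smooth hyperplane section is the node $t^2=xy-zw$. There $H^3(V\setminus H)$ has type $(2,2)$, so this germ lies in no admissible class.
\end{rmk}

\section{Comparisons and Further Questions}\label{sec-open}

Friedman and Laza \cite{FL} prove that $R^q\phi_*\Omega^p_{X/S}$ is locally free for $p\leq k$ when the special fiber is a $k$-Du Bois local complete intersection. Ning \cite{Ning} proves a version for relative Du Bois complexes and strict higher Du Bois singularities. A $1$-Du Bois local complete intersection surface is smooth, so the Friedman--Laza theorem does not reach the case $p=1$ of Theorem~\ref{thmA}.

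For a single variety, J\"order \cite{Jorder} shows that the spectral sequence of reflexive differentials degenerates on surfaces with rational singularities, and that it does not degenerate in general. Theorem~\ref{thmC} is analogous to the Bott-type criteria of \cite{SVV} for higher Du Bois cones. It differs in that (b) allows nonzero cohomology in the middle degree.

\smallskip
\textit{Question 1.} Which two-dimensional germs that are not of lc type lie in an admissible class? Proposition~\ref{prop-criterion} applies to all of them, and Theorem~\ref{thmC} settles the cones. The obstacle in general is to decide whether a given local $1$-form is the polar part or period of a global form on some degeneration.

\smallskip
\textit{Question 2.} In dimension $d\geq3$, can admissibility of a germ with semi-log canonical central fiber be read off from the mixed Hodge structure of its Milnor fibers?

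\smallskip
\textit{Question 3.} Does Theorem~\ref{thmA} extend to bases of higher dimension? This is what one would need for families over a modular compactification, as envisaged in \cite[\S1.8]{FZ}.

\end{document}
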